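\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ed}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Ballistic edge dynamics of interacting Floquet topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on the edge of a chiral Floquet insulator local observables spread ballistically, for arbitrary interactions and arbitrary disorder, at a speed that is bounded below in an optimal way by the topological index. The proof rests on an inequality between the index and the information shared by a half-line with an arbitrary finite-dimensional algebra. In contrast, the edge modes protected by an odd time-reversal symmetry can be localized by an arbitrarily weak symmetric interaction.
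\end{abstract}

\maketitle

\section{Introduction}

A non-trivial index forces the edge of a two-dimensional insulator to conduct. For free electrons this is expressed by absolutely continuous edge spectrum, which has been established for Hall insulators \cite{BW} and for insulators with an odd time-reversal symmetry \cite{BC}, and more recently for curved edges \cite{DSZ} and in a mobility gap \cite{BY}. The mechanism behind \cite{BW,BC} is that a unitary with a non-trivial index across a cut contains a shift, up to a trace-class perturbation \cite{ABJ}. Such a unitary also describes one period of the motion along the edge of a periodically driven insulator \cite{RLBL}.

One would like to know which of these ballistic edge modes survive interactions. For driven systems the question has a precise form: the edge evolution is a locality-preserving automorphism of a chain, and its chirality is measured by the index of Gross, Nesme, Vogts and Werner \cite{GNVW,PFMPV,HR,FPPV}. A non-zero index is expected to prevent localization \cite{PFMPV}, and coarse-grained theories predict that it drives a ballistic operator front \cite{GNP}. The closest rigorous result is that of Gong, Piroli and Cirac \cite{GPC}, who show that the operator entanglement of the evolution grows linearly in the time $t$, and thereby exclude many-body localization in its usual form. Their bound concerns operators on about $t$ sites. Splitting these into factors yields, for a single-site observable, only an amplitude of order $1/t$ at ballistic distances. The spectral type does not decide the question either. Under the Hamiltonian $\sum_{k\geq1}2^{-k}\sigma^z_0\sigma^z_k$ the spin $\sigma^x_0$ spreads only logarithmically, yet its autocorrelation $\sin(2t)/2t$ has absolutely continuous spectrum.

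We therefore prove transport directly. Near every point of a chiral edge, single-site observables carry an amplitude of order one to ballistic distances. The argument follows the mutual information between a half-line and a reference algebra through each time step. Mutual information is known to compute the index \cite{DDP,GPC,RWW}, and the step-by-step accounting is borrowed from quantum communication complexity \cite{Tou}. We also show by an example that the $\Z_2$ index of \cite{BC} gives no such protection.

Our results concern driven edges at infinite temperature, and not static Hamiltonians. They imply continuous spectrum of positive dimension. We have not been able to decide whether an absolutely continuous component is always present.

\section{Setup and Results}

\subsection{Operator spreading on interacting chiral edges}

Each site $j\in\Z$ carries an algebra $M_j$ of $D\times D$ matrices, $D\geq2$, describing spins, fermionic modes, or both. If there are fermions, then different sites commute in the graded sense, Hamiltonians are even, and automorphisms commute with the parity. We write $\tr$ for the normalized trace, \emph{i.e.}\ the infinite temperature state, and $\norm a_2=\tr(a^*a)^{1/2}$. Let $M$ be the von Neumann algebra of the chain in this state, $M_X$ the subalgebra of $X\subset\mathbb R$, and $M_{\leq a}=M_{(-\infty,a]}$. Subalgebras are always unital von Neumann subalgebras. The trace-preserving conditional expectation onto a subalgebra $B$ is denoted by $E_B$, and we abbreviate $E_X=E_{M_X}$. It is the orthogonal projection for $\norm\cdot_2$.

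A \textbf{quantum cellular automaton} (QCA) of range $r\geq1$ is an automorphism $\beta$ with $\beta(M_j)\subset M_{[j-r,j+r]}$ for all $j$. By the structure theorem of \cite{GNVW}, and of \cite{FPPV} for fermions, for every $m\in\Z$ there is a finite-dimensional subalgebra $Q\subset\beta(M_{>m})$ with
\begin{equation}\label{eq:structure}
M_{\leq m+r}=\beta(M_{\leq m})\otimes Q .
\end{equation}
Here $Q$ is a full matrix algebra, to which in the fermionic case one Majorana generator may be adjoined. Its dimension as a vector space does not depend on $m$, and the \textbf{index} is
\begin{equation}
\ind\beta:=r\log D-\tfrac12\log\dim Q .
\end{equation}
The right shift has index $\log D$. Reflecting the chain changes the sign of the index.

An \textbf{edge dynamics} is an automorphism $\alpha=\beta\circ\gamma$, where $\beta$ is a QCA and $\gamma$ is the evolution over $0\leq s\leq1$ generated by a piecewise continuous Hamiltonian
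\begin{equation}
h(s)=\sum_Xh_X(s),\qquad h_X(s)\in M_X,\qquad \norm{h_X(s)}\leq C_0\ed^{-\mu_0|X|}.
\end{equation}
The sum runs over finite intervals, and $\mu_0>0$. We put $\ind\alpha:=\ind\beta$, in agreement with \cite{RWW}. We assume no symmetry, no homogeneity and no smallness of the interactions.

The distance of the site $j$ from a subalgebra $B$ is measured by
\begin{equation}
\delta_j(B):=\Big(D^{-2}\sum_x\norm{x-E_Bx}_2^2\Big)^{1/2}\in[0,1],
\end{equation}
where $x$ runs over any orthonormal basis of $M_j$. The \textbf{escaping amplitude} is
\begin{equation}
w_j(t,a):=\delta_j\big(\alpha^{-t}(M_{\leq a})\big).
\end{equation}
For qubits, $w_j(t,a)^2$ is the mean weight in $\alpha^t(x)$ of the Pauli strings that extend beyond $a$. This is the standard measure of operator spreading \cite{NVH}. Our main theorem is:

\begin{thm}\label{thm:main}
Let $\alpha$ be an edge dynamics with $\ind\alpha>0$ and let
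\begin{equation}
0<v<v_0:=\frac{\ind\alpha}{\log D}.
\end{equation}
There are $c>0$ and integers $\ell,K$ such that for all $m\in\Z$ and all integers $T\geq1$,
\begin{align}
\frac1{\ell T}\sum_{t=0}^{T-1}\ \sum_{m<j\leq m+\ell}w_j(t,m+vT)&\geq c,\label{eq:every site}\\
\frac1{KT}\sum_{m-KT<j\leq m}w_j(T,m+vT)&\geq c.\label{eq:every time}
\end{align}
In particular, if $\alpha$ is translation invariant then $w_0(T,vT)\geq c$ for all $T\geq1$.
\end{thm}

Thus ballistic spreading occurs near every site for a positive fraction of the times, and at every time for a positive fraction of the sites.

\begin{remark}\mbox{}
\begin{itemize}
\item The speed $v_0$ is optimal. Let each site consist of $n$ qubits and let $\alpha$ shift the chain of qubits by $k$ places. Then $v_0=k/n$ and nothing moves faster.
\item For a QCA of range $r$, \eqref{eq:every site} holds with $\ell=r$ and $c=(\ind\alpha-v\log D)/(r\log2D)$.
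\item Let $\hat\alpha$ be a finite-range automorphism of a half-plane lattice whose bulk is localized, in the sense that at each site outside a boundary strip it fixes an even maximal abelian subalgebra pointwise. For each joint eigenvalue $\xi$ of these conserved quantities it induces a QCA $\alpha_\xi$ of the strip, cf.\ \cite{PFMPV}. The index can be computed near any cut, so it does not depend on $\xi$. Averaging over $\xi$ gives Theorem \ref{thm:main} for $\hat\alpha$.
\end{itemize}
\end{remark}

Let $U$ be the unitary $a\mapsto\alpha(a)$ on $L^2(M,\tr)$. A \textbf{complete set of conserved quantities} is a decomposition of $M$ into a tensor product of matrix algebras $N_1,N_2,\dots$, graded for fermions, together with even maximal abelian subalgebras $\cD_k\subset N_k$ that $\alpha$ fixes pointwise. We do not require the $N_k$ to be localized in space in any way.

\begin{cor}\label{cor:no localization}
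Let $\alpha$ be an edge dynamics with $\ind\alpha\neq0$.
\begin{enumerate}
\item There are $\ell$ and $d_0>0$ such that any $\ell$ consecutive sites contain a single-site observable whose spectral measure for $U$ is not carried by any set of packing dimension less than $d_0$. In particular, $U$ has continuous spectrum.
\item There is no complete set of conserved quantities for $\alpha$.
\end{enumerate}
\end{cor}

\subsection{Edges with an odd time-reversal symmetry}

In \cite{BC} a free edge with non-trivial $\Z_2$ index is reduced to the pair of opposite shifts $S|j,\pm\rangle=|j\pm1,\pm\rangle$. We couple this edge to local moments, a mechanism discussed in the physics literature \cite{AAY}. Each site carries fermionic modes $c_{j,\pm}$ and a spin $\vec\sigma_j$. Time reversal is the antilinear automorphism $\tau$ with $\tau(c_{j,\pm})=\pm c_{j,\mp}$ and $\tau(\vec\sigma_j)=-\vec\sigma_j$. Let $\beta_S$ be the QCA that maps $c_{j,\pm}$ to $c_{j\pm1,\pm}$ and fixes the spins, and let $\gamma_s=\Ad\,\ed^{\iu sh}$ with
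\begin{equation}
h=\sum_j\theta_j\big(c^*_{j,+}c_{j,+}+c^*_{j,-}c_{j,-}\big)+g\sum_j\sigma^z_j\big(c^*_{j,+}c_{j,-}+c^*_{j,-}c_{j,+}\big).
\end{equation}
Since $\tau\beta_S\tau^{-1}=\beta_S^{-1}$ and $\tau(h)=h$, the QCA $\alpha_g=\gamma_{1/2}\beta_S\gamma_{1/2}$ satisfies $\tau\alpha_g\tau^{-1}=\alpha_g^{-1}$. It conserves charge. For $g=0$ all fermions move with unit speed, whatever the potential $\theta$.

\begin{thm}\label{thm:helical}
Let $0<g<\pi/2$ and let the $\theta_j$ be independent and uniform on $[0,2\pi)$. There is a constant $K$ such that almost surely, for every local observable $a$,
\begin{equation}
\lim_{t\to\infty}\norm{(1-E_{[-K\log t,K\log t]})\,\alpha_g^t(a)}_2=0 .
\end{equation}
\end{thm}

\subsection{An information inequality for the index}

Theorem \ref{thm:main} is derived from an inequality that holds for arbitrary reference algebras. A \textbf{density} is a bounded positive operator $\sigma$ with $\tr\sigma=1$, and we write $F(\sigma)=\tr\sigma\log\sigma$. Let $Z\subset M$ be a finite-dimensional subalgebra with orthonormal basis $\{z_i\}$, let $\bar Z$ be the conjugate algebra, and put
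\begin{equation}
\rho^Z=\sum_iz_i\otimes\bar z_i\in M\otimes\bar Z .
\end{equation}
This tensor product is the ordinary one, also for fermions. On each simple summand of $Z$ the operator $\rho^Z$ is a positive multiple of the maximally entangled projection. It is a density, and
\begin{equation}\label{eq:pairing}
\tr\big(\rho^Z(a\otimes\bar z)\big)=\tr(z^*a)\qquad(a\in M,\ z\in Z).
\end{equation}
The \textbf{mutual information} of a subalgebra $B$ with $Z$ is
\begin{equation}
\cI(B:Z):=F(\rho^Z_B),\qquad\rho^Z_B:=(E_B\otimes\id)\rho^Z .
\end{equation}
It does not change when an automorphism is applied to both $B$ and $Z$. Conditional expectations decrease $F$, and $F(\rho^Z)\leq\log\tr(\rho^Z)^2$ by Jensen's inequality, so
\begin{equation}\label{eq:range}
0\leq\cI(B:Z)\leq\log\dim Z .
\end{equation}
Throughout, $\kappa:=2\log2D$.

\begin{thm}\label{thm:inequality}
Let $\alpha$ be an edge dynamics and $\eta>0$. There is an $\ell$ such that for all $m\in\Z$, all $T\geq1$ and all finite-dimensional subalgebras $Z\subset M$,
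\begin{equation}\label{eq:inequality}
\cI\big(\alpha^T(M_{\leq m}):Z\big)-\cI(M_{\leq m}:Z)\geq2T(\ind\alpha-\eta)-\kappa\sum_{t=0}^{T-1}\sum_{j=m+1}^{m+\ell}\delta_j\big(\alpha^{-t}(Z)\big).
\end{equation}
For a QCA of range $r$ one may take $\eta=0$ and $\ell=r$.
\end{thm}

By \eqref{eq:range} the left-hand side is at most $\log\dim Z$. An algebra that approximately contains the history of $\ell$ sites over $T$ steps must therefore be exponentially large. Voiculescu's approximation entropy $ha_{\tr}(\alpha)$ \cite{Voi} is the exponential growth rate of the smallest rank of such algebras, maximized over finite sets of observables and over the accuracy. Since the squared rank of $Z$ is at least $\dim Z$, we obtain

\begin{cor}
Every edge dynamics satisfies $ha_{\tr}(\alpha)\geq|\ind\alpha|$.
\end{cor}

\section{Proof of ballistic spreading}

In this section we assume Theorem \ref{thm:inequality} and Lemmas \ref{lem:loss} and \ref{lem:gain}. They are proved in Section \ref{sec:inequality}, which uses only Lemma \ref{lem:cut} from the present section. All constants are uniform in $m$, so we take $m=0$ in the proofs.

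\subsection{The dynamics near a cut}

\begin{lem}\label{lem:cut}
There are $C,\mu>0$ such that for each $m$ there are unitaries $u\in M$ and $u_k\in M_{\leq m+k}$, $k\geq r$, with
\begin{equation}
\alpha(M_{\leq m})=u\,\beta(M_{\leq m})\,u^*,\qquad\norm{u-u_k}\leq C\ed^{-\mu k}.
\end{equation}
\end{lem}

\begin{proof}
Let $h_{\rm cut}(s)$ be the norm convergent sum of the $h_X(s)$ with $0,1\in X$. The evolution $\gamma^0_s$ generated by the remaining terms preserves $M_{\leq0}$. We have $\gamma=\Ad(V_1)\circ\gamma^0_1$, where $V_0=1$ and
\begin{equation}
\dot V_s=\iu V_s\,\gamma^0_s(h_{\rm cut}(s)).
\end{equation}
By the Lieb-Robinson bound (see \cite{NSY} for fermions), $\gamma^0_s(h_{\rm cut}(s))$ lies within $C\ed^{-\mu k}$ of its conditional expectation onto $M_{\leq k-r}$. Solving the same equation with this truncated generator gives a unitary $V^{(k)}\in M_{\leq k-r}$ with $\norm{V_1-V^{(k)}}\leq C\ed^{-\mu k}$. Take $u=\beta(V_1)$ and $u_k=\beta(V^{(k)})$.
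\end{proof}

\begin{lem}\label{lem:cone}
There is a $\nu\geq0$ such that $w_j(t,a)\leq\ed^{\nu t-\mu(a-j)/2}$ for all $j$, $a$ and $t\geq0$.
\end{lem}

\begin{proof}
Let $y\in M_{\leq m}$. Replacing $u$ by $u_r,u_{r+1},\dots$ and telescoping, we get $\alpha(y)=\sum_{k\geq r}y_k$ with $y_k\in M_{\leq m+k}$ and $\norm{y_k}\leq C'\ed^{-\mu k}\norm y$. Iterate this $t$ times for a unitary $x\in M_j$. The terms that may lie outside $M_{\leq a}$ have total norm at most
\begin{equation}
\sum_{k_1+\dots+k_t>a-j}\ \prod_{i=1}^tC'\ed^{-\mu k_i}\leq\ed^{-\mu(a-j)/2}\Big(C'\sum_{k\geq r}\ed^{-\mu k/2}\Big)^t .
\end{equation}
The claim follows because $M_j$ has an orthonormal basis of unitaries.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\Delta=\ind\alpha-v\log D>0$, and let $\ell$ be given by Theorem \ref{thm:inequality} for $\eta=\Delta/2$. Let $a=\lfloor vT\rfloor$ and $Z=M_{(-b,a]}$ with $b$ large. Choosing a product basis of $Z$ shows that $\rho^Z_B=\rho^{Z\cap B}$ for $B=M_{\leq n}$, so
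\begin{equation}\label{eq:static}
\cI(M_{\leq n}:Z)=2(b+n)\log D\qquad(-b\leq n\leq a).
\end{equation}
Moreover $\log\dim Z=2(a+b)\log D$, and $\delta_j(\alpha^{-t}(Z))\to w_j(t,vT)$ as $b\to\infty$.

By \eqref{eq:range} and \eqref{eq:static}, the left-hand side of \eqref{eq:inequality} is at most $2a\log D$ for every $b$. Letting $b\to\infty$ gives
\begin{equation}
\kappa\sum_{t=0}^{T-1}\sum_{j=1}^\ell w_j(t,vT)\geq2T(\ind\alpha-\eta)-2vT\log D=T\Delta .
\end{equation}
This is \eqref{eq:every site}. For a QCA the choice $\eta=0$ gives the constant in the remark.

For \eqref{eq:every time} let $L=KT$. Theorem \ref{thm:inequality} at the cut $-L$ and \eqref{eq:static} give
\begin{equation}
\cI\big(\alpha^T(M_{\leq-L}):Z\big)\geq2(b-L)\log D+2T(\ind\alpha-\eta)-\kappa\sum_{t=0}^{T-1}\sum_{j=1-L}^{\ell-L}\delta_j\big(\alpha^{-t}(Z)\big).
\end{equation}
Next we add the sites $1-L,\dots,0$ one at a time, applying Lemma \ref{lem:gain} to the algebra $\alpha^{-T}(Z)$:
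\begin{equation}
\cI\big(\alpha^T(M_{\leq0}):Z\big)\geq\cI\big(\alpha^T(M_{\leq-L}):Z\big)+2L\log D-\kappa\sum_{j=1-L}^0\delta_j\big(\alpha^{-T}(Z)\big).
\end{equation}
The left-hand side is at most $2(a+b)\log D$. We add the two inequalities, let $b\to\infty$, and bound the double sum by Lemma \ref{lem:cone}. The result is
\begin{equation}
\kappa\sum_{j=1-L}^0w_j(T,vT)\geq T\Delta-\kappa\ell T\,\ed^{\nu T-\mu(KT-\ell)/2}.
\end{equation}
If $K$ is large enough, the right-hand side exceeds $T\Delta/2$ for all $T\geq1$. This proves \eqref{eq:every time} after decreasing $c$. Finally, for translation invariant $\alpha$ and $j\leq0$ we have $w_j(T,vT)=w_0(T,vT-j)\leq w_0(T,vT)$.
\hfill\qedsymbol

\subsection{Proof of Corollary \ref{cor:no localization}}

After a reflection we may assume $\ind\alpha>0$.

(1) Fix $v<v_0$ and take $c,\ell$ from Theorem \ref{thm:main}. On the Hilbert space $L^2(M,\tr)$, with its usual trace $\Tr$, consider the density matrices
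\begin{equation}
\varrho=\frac1{\ell D^2}\sum_{j=1}^\ell\sum_x|x\rangle\langle x|,\qquad\varrho_T=\frac1T\sum_{t=0}^{T-1}U^t\varrho\,U^{-t},
\end{equation}
where $x$ runs over an orthonormal basis of $M_j$. By Lemma \ref{lem:cone} there is an integer $n\geq2$ such that $w_j(t,vnT)\leq c/2$ whenever $j\leq\ell$ and $0\leq t<T$. The projection $G=1-E_{\leq vnT}$ then satisfies $\Tr\varrho_TG\leq c^2/4$, whereas $\Tr\varrho_{nT}G\geq c^2$ by \eqref{eq:every site} and the Cauchy-Schwarz inequality.

Write $S(\cdot)$ for the von Neumann entropy and $S(\cdot\Vert\cdot)$ for the relative entropy. Since $\varrho_{nT}$ is the mean of $n$ unitary conjugates of $\varrho_T$, Pinsker's inequality gives
\begin{equation}
S(\varrho_{nT})-S(\varrho_T)=\frac1n\sum_{k=0}^{n-1}S\big(U^{kT}\varrho_TU^{-kT}\Vert\varrho_{nT}\big)\geq\frac1nS(\varrho_T\Vert\varrho_{nT})\geq\frac{c^4}n .
\end{equation}
Hence $S(\varrho_T)\geq d_0\log T$ along the powers of $n$, with $d_0=c^4/(n\log n)$. By Lemma \ref{lem:dimension}, the spectral measure of $\varrho$ is not carried by a set of packing dimension less than $d_0$. The same is then true for one of the finitely many $x$.

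(2) Suppose that $(N_k,\cD_k)_{k\geq1}$ is a complete set of conserved quantities. Take $\ell$ from Theorem \ref{thm:inequality} for $\eta=\frac12\ind\alpha$, and put $\varepsilon=\ind\alpha/(4\kappa\ell)$. Choose $n$ so large that $N=N_1\otimes\dots\otimes N_n$ satisfies $\delta_j(N)\leq\varepsilon$ for $1\leq j\leq\ell$. The algebra $N\otimes\bigotimes_{k>n}\cD_k$ is the commutant of $\bigcup_{k>n}\cD_k$, so it is invariant under $\alpha$. Given $T$, we can therefore find $n'$ such that $\cD=\cD_{n+1}\otimes\dots\otimes\cD_{n'}$ and $Z=N\otimes\cD$ satisfy $\delta_j(\alpha^{-t}(Z))\leq2\varepsilon$ for $1\leq j\leq\ell$ and $0\leq t<T$. The right-hand side of \eqref{eq:inequality} is then at least $\frac12T\ind\alpha$.

For any subalgebra $B$, the density $\rho^\cD_B$ is the conditional expectation of $\rho^Z_B$ onto $B\otimes\bar\cD$. Lemma \ref{lem:loss} thus gives
\begin{equation}
0\leq\cI(B:Z)-\cI(B:\cD)\leq\log\dim N .
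\end{equation}
Since $\alpha(\cD)=\cD$ we also have $\cI(\alpha^T(B):\cD)=\cI(B:\cD)$. The left-hand side of \eqref{eq:inequality} is therefore at most $\log\dim N$. This bound does not depend on $T$, which is a contradiction.
\hfill\qedsymbol

\section{Proof of the information inequality}\label{sec:inequality}

We pass from $M_{\leq0}$ to $\alpha(M_{\leq0})$ in two moves. First we add the sites $1,\dots,\ell$. If they are close to $Z$, this gains almost the largest possible amount of information. Then we remove an algebra whose size is smaller by an amount fixed by the index, and this limits the loss.

We use standard properties of the relative entropy $S(\sigma\Vert\sigma')=\tr\sigma(\log\sigma-\log\sigma')$ of densities in a tracial von Neumann algebra \cite{OP}: it is non-negative, jointly convex, and does not increase under measurements. If $E$ is a trace-preserving conditional expectation, then
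\begin{equation}\label{eq:chain}
F(\sigma)-F(E\sigma)=S(\sigma\Vert E\sigma).
\end{equation}
We write $H(p)=-p\log p-(1-p)\log(1-p)$ and use the bound $H(p)\leq2\log2\,\sqrt{p(1-p)}$.

\subsection{Losing information}

An inclusion $B\subset C$ of tracial von Neumann algebras has a \textbf{unitary basis of size $n$} if there are unitaries $e_1,\dots,e_n\in C$ with $E_B(e_i^*e_k)=\delta_{ik}$ and $C=\sum_ie_iB$. This property is preserved by automorphisms and by tensoring with $\bar Z$. The following is the Pimsner-Popa inequality \cite{PP} in entropic form.

\begin{lem}\label{lem:loss}
If $B\subset C$ has a unitary basis of size $n$, then every density $\sigma\in C$ satisfies
\begin{equation}
0\leq F(\sigma)-F(E_B\sigma)\leq\log n .
\end{equation}
\end{lem}

\begin{proof}
Write $\sigma^{1/2}=\sum_ie_ib_i$ with $b_i\in B$. Then $E_B\sigma=\sum_ib_i^*b_i$, and by the Cauchy-Schwarz inequality
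\begin{equation}
\sigma=\Big(\sum_ie_ib_i\Big)^*\Big(\sum_ie_ib_i\Big)\leq n\sum_ib_i^*b_i=nE_B\sigma .
\end{equation}
The claim follows from \eqref{eq:chain} and the operator monotonicity of the logarithm.
\end{proof}

\subsection{Gaining information}

\begin{lem}\label{lem:gain}
For every site $j$ and every finite-dimensional subalgebra $Z$,
\begin{equation}
\cI(M_{\leq j}:Z)-\cI(M_{\leq j-1}:Z)\geq2\log D-\kappa\,\delta_j(Z).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the densities $\rho^Z_B$ for $B=M_{\leq j}$ and $B=M_{\leq j-1}$. By \eqref{eq:chain} the left-hand side equals $S(\sigma\Vert\sigma')$. We construct a measurement that distinguishes $\sigma$ from $\sigma'$.

With $x$ running over an orthonormal basis of $M_j$, the operator $D^{-2}\sum_xx\otimes\bar x$ is the maximally entangled projection in $M_j\otimes\bar M_j$. Apply $E_Z$ in the second factor. By complete positivity the result
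\begin{equation}
\Pi=D^{-2}\sum_xx\otimes\overline{E_Zx}\in M_j\otimes\bar Z
\end{equation}
satisfies $0\leq\Pi\leq1$. Put $\varepsilon=\delta_j(Z)^2$. From \eqref{eq:pairing} we get
\begin{equation}
\tr(\sigma\Pi)=\tr(\rho^Z\Pi)=D^{-2}\sum_x\norm{E_Zx}_2^2=1-\varepsilon .
\end{equation}
On the other hand $E_{\leq j-1}x=\tr(x)$ for $x\in M_j$, for fermions as well as for spins. Hence $(E_{\leq j-1}\otimes\id)\Pi=D^{-2}$ and $\tr(\sigma'\Pi)=D^{-2}$. Monotonicity of the relative entropy under the measurement $\{\Pi,1-\Pi\}$ gives
\begin{equation}
S(\sigma\Vert\sigma')\geq(1-\varepsilon)\log\frac{1-\varepsilon}{D^{-2}}+\varepsilon\log\frac{\varepsilon}{1-D^{-2}}\geq2\log D-2\varepsilon\log D-H(\varepsilon).
\end{equation}
The last two terms together are at most $\kappa\sqrt\varepsilon$ in absolute value.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inequality}}

It is enough to treat $T=1$. The general case follows by applying this case to $\alpha^{-t}(Z)$ for $0\leq t<T$ and summing. We take $m=0$ and abbreviate $\cI(B)=\cI(B:Z)$.

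With the unitaries of Lemma \ref{lem:cut}, put $B_k=u_k\beta(M_{\leq0})u_k^*$ for $k\geq r$. The algebra $Q$ in \eqref{eq:structure} has an orthonormal basis of unitaries, and the conditional expectation onto $\beta(M_{\leq0})$ acts on $Q\otimes M_{(r,k]}\subset\beta(M_{>0})$ as the trace. Hence $\beta(M_{\leq0})\subset M_{\leq k}$ has a unitary basis of size
\begin{equation}
n_k=D^{2(k-r)}\dim Q=D^{2k}\ed^{-2\ind\alpha}.
\end{equation}
Conjugating by $u_k\in M_{\leq k}$, we see that $B_k\subset M_{\leq k}$ and $B_k\subset M_{\leq k+1}$ have unitary bases of sizes $n_k$ and $n_{k+1}$. Lemmas \ref{lem:loss} and \ref{lem:gain} now give, for $\ell\geq r$,
\begin{equation}\label{eq:one step}
\cI(B_\ell)\geq\cI(M_{\leq\ell})-\log n_\ell\geq\cI(M_{\leq0})+2\ind\alpha-\kappa\sum_{j=1}^\ell\delta_j(Z).
\end{equation}
For a QCA we can take $u=u_r=1$. Then $B_r=\alpha(M_{\leq0})$ and the proof is complete.

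In general we have to compare $\cI(B_\ell)$ with $\cI(\alpha(M_{\leq0}))$, uniformly in $Z$. Let $y=u_{k+1}u_k^*$, so that $B_{k+1}=yB_ky^*$. Put $\sigma=\rho^Z_{M_{\leq k+1}}$, $\sigma'=y^*\sigma y$ and $E=E_{B_k}\otimes\id$. Then $\cI(B_k)=F(E\sigma)$, $\cI(B_{k+1})=F(E\sigma')$ and $F(\sigma)=F(\sigma')$. By \eqref{eq:chain},
\begin{equation}
\cI(B_{k+1})-\cI(B_k)=S(\sigma\Vert E\sigma)-S(\sigma'\Vert E\sigma').
\end{equation}
Since $\frac12\norm{\sigma-\sigma'}_1\leq\norm{y-1}\leq\varepsilon_k:=2C\ed^{-\mu k}$, Lemma \ref{lem:continuity} yields
\begin{equation}\label{eq:tails}
|\cI(B_{k+1})-\cI(B_k)|\leq\varepsilon_k\log n_{k+1}+2\sqrt{\varepsilon_k}.
\end{equation}
The right-hand side is summable and independent of $Z$. As $u_k\to u$ in norm, the densities $\rho^Z_{B_k}$ converge in norm to $\rho^Z_{\alpha(M_{\leq0})}$, so $\cI(B_k)\to\cI(\alpha(M_{\leq0}))$. Choose $\ell$ such that the bounds \eqref{eq:tails} for $k\geq\ell$ add up to at most $2\eta$. Then $\cI(\alpha(M_{\leq0}))\geq\cI(B_\ell)-2\eta$, and \eqref{eq:one step} finishes the proof.
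\hfill\qedsymbol

\section{Proof of localization on the helical edge}

We prove Theorem \ref{thm:helical} and write $\alpha=\alpha_g$. The spins $\sigma^z_j$ are conserved. For a given configuration $\sigma\in\{\pm1\}^\Z$, the dynamics acts linearly on the $c_{j,\pm}$ through the quantum walk
\begin{equation}
V_\sigma=C_\sigma^{1/2}SC_\sigma^{1/2},\qquad C_\sigma^{1/2}=\bigoplus_j\exp\Big(-\frac\iu2\begin{bmatrix}\theta_j&g\sigma_j\\g\sigma_j&\theta_j\end{bmatrix}\Big)
\end{equation}
on $\ell^2(\Z,\mathbb C^2)$. We write $P_j$ for the projection on the site $j$.

Let $R$ be the on-site rotation by the angle $g$, and let $\Phi$ be diagonal with independent uniform phases. Joye and Merkli \cite{JM} prove that for $0<g<\pi/2$ the walk $V=S\Phi R$ satisfies
\begin{equation}\label{eq:JM}
\EE\,\sup_{t\in\Z}\norm{P_jV^tP_k}\leq C\ed^{-\mu|j-k|}
\end{equation}
for some $C,\mu>0$. Each block of $C_\sigma$ is $\ed^{-\iu\theta_j}$ times a conjugate of $R$ by a diagonal unitary. So $V_\sigma$ is conjugate, by an on-site unitary, to a walk $S\Phi_\sigma R$ with $\Phi_\sigma$ diagonal. Conjugation by site-dependent scalar phases shows that for any such walk the norms in \eqref{eq:JM} depend only on the sums of the phases of the two hops $j\to j+1$ and $j+1\to j$. For $\Phi_\sigma$ these sums equal $-\theta_j-\theta_{j+1}$ up to deterministic shifts. They are independent and uniform modulo $2\pi$, as they are for $\Phi$. Hence \eqref{eq:JM} holds for $V_\sigma$, uniformly in $\sigma$.

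Let $e$ be a basis vector of $\ell^2(\Z,\mathbb C^2)$ and $c$ the corresponding fermion operator. Let $\sigma'$ agree with $\sigma$ on $[-n,n]$ and equal $+1$ elsewhere. The difference $V_\sigma-V_{\sigma'}$ vanishes on vectors supported in $(-n,n)$, so Duhamel's formula gives
\begin{equation}
\norm{V_\sigma^te-\chi_{[-n,n]}V_{\sigma'}^te}\leq(2t+1)\sup_s\norm{\chi_{\{|j|\geq n\}}V_\sigma^se}.
\end{equation}
As a function of $\sigma$, the vector $\chi_{[-n,n]}V_{\sigma'}^te$ defines an element of $M_{[-n,n]}$. Put $d_n(a)=\norm{a-E_{[-n,n]}a}_2$. Squaring the last bound and averaging over $\sigma$ and $\theta$ with \eqref{eq:JM}, we find
\begin{equation}\label{eq:fermions}
\EE\,d_n(\alpha^t(c))\leq C_c\,(1+t)\,\ed^{-\mu n/2}.
\end{equation}
We have $d_n(ab)\leq d_n(a)\norm b+\norm a\,d_n(b)$. Therefore \eqref{eq:fermions} extends to every polynomial in the fermion operators and the $\sigma^z_j$.

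It remains to treat the spin flips. From the definition of $\alpha$ we get $\alpha(\sigma^x_j)=\sigma^x_jy$, where $y$ is a unitary and is a polynomial of the kind just considered. Consequently
\begin{equation}
\alpha^t(\sigma^x_j)=\sigma^x_j\,y\,\alpha(y)\cdots\alpha^{t-1}(y).
\end{equation}
Using the product rule again, we obtain $\EE\,d_n(\alpha^t(a))\leq C_a(1+t)^2\ed^{-\mu n/2}$ for every local $a$. For $n=\lfloor K\log t\rfloor$ with $K=8/\mu$ this is summable in $t$, so $d_n(\alpha^t(a))\to0$ almost surely. The local observables are spanned by a countable set, and the theorem follows.
\hfill\qedsymbol

\appendix

\section{Continuity Lemma}

This is the Alicki-Fannes inequality \cite{AF} with the proof of Winter \cite{Win}. We include the proof because our algebras are infinite-dimensional.

\begin{lem}\label{lem:continuity}
Let $B\subset C$ have a unitary basis of size $n$ and put $f(\sigma)=S(\sigma\Vert E_B\sigma)$. If $\sigma,\sigma'\in C$ are densities with $\norm{\sigma-\sigma'}_1\leq2\varepsilon$, then $|f(\sigma)-f(\sigma')|\leq\varepsilon\log n+2\sqrt\varepsilon$.
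\end{lem}

\begin{proof}
The function $f$ is convex, and $0\leq f\leq\log n$ by Lemma \ref{lem:loss}. Operator monotonicity of the logarithm gives $F(p\sigma_1+(1-p)\sigma_2)\geq pF(\sigma_1)+(1-p)F(\sigma_2)-H(p)$. By \eqref{eq:chain} and the convexity of $F\circ E_B$, the same inequality holds for $f$.

We may assume that $\norm{\sigma-\sigma'}_1=2\varepsilon>0$, and write $\sigma-\sigma'=\varepsilon(\sigma_+-\sigma_-)$ with densities $\sigma_\pm$. The density $\omega=(\sigma+\varepsilon\sigma_-)/(1+\varepsilon)=(\sigma'+\varepsilon\sigma_+)/(1+\varepsilon)$ satisfies
\begin{equation}
f(\sigma)+\varepsilon f(\sigma_-)-(1+\varepsilon)H\Big(\frac\varepsilon{1+\varepsilon}\Big)\leq(1+\varepsilon)f(\omega)\leq f(\sigma')+\varepsilon f(\sigma_+).
\end{equation}
Hence $f(\sigma)-f(\sigma')\leq\varepsilon\log n+2\sqrt\varepsilon$. Exchanging $\sigma$ and $\sigma'$ gives the other bound.
\end{proof}

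\section{Dimension Lemma}

The idea of relating the entropy of a time average to the dimension of the spectral measure goes back to Guarneri \cite{Gua}.

\begin{lem}\label{lem:dimension}
Let $U$ be unitary, let $\varrho$ be a density matrix of finite rank, and put $\varrho_T=\frac1T\sum_{t=0}^{T-1}U^t\varrho\,U^{-t}$. If the spectral measure of $\varrho$ is carried by a set of packing dimension less than $d$, then $\limsup_TS(\varrho_T)/\log T\leq d$.
\end{lem}

\begin{proof}
The carrying set is covered by countably many closed sets of upper box dimension less than $d$. Given $0<\varepsilon<1$, finitely many of them carry all but $\varepsilon$ of the measure. For large $T$ there are therefore at most $T^d$ disjoint arcs $J$ of length at most $\varepsilon/T$ that carry all but $\varepsilon$ of it.

Let $q$ be the rank of $\varrho$, and let $\Lambda$ project on the span of the vectors $\chi_J(U)x$ with $x\in\operatorname{Ran}\varrho$. Its rank is at most $qT^d$. For $t<T$ the function $z^t$ varies by at most $\varepsilon$ on each arc, so $\Tr\varrho_T(1-\Lambda)\leq2\varepsilon^2+2\varepsilon\leq4\varepsilon$. Removing the off-diagonal blocks of $\varrho_T$ with respect to $\Lambda$ does not decrease the entropy, and the two remaining blocks have ranks at most $qT^d$ and $qT$. Thus
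\begin{equation}
S(\varrho_T)\leq\log2+\log(qT^d)+4\varepsilon\log(qT).
\end{equation}
Divide by $\log T$, and let first $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37:L55, 2004.

\bibitem{AAY} B.~L. Altshuler, I.~L. Aleiner and V.~I. Yudson. Localization at the edge of a 2D topological insulator by Kondo impurities with random anisotropies. \emph{Phys. Rev. Lett.} 111:086401, 2013.

\bibitem{ABJ} J.~Asch, O.~Bourget and A.~Joye. On stable quantum currents. \emph{J. Math. Phys.} 61:092104, 2020.

\bibitem{BY} S.~Becker and M.~Yang. Don't mind the gap: absolutely continuous edge spectrum in a mobility gap. arXiv:2609.25000, 2026.

\bibitem{BC} A.~Bols and C.~Cedzich. Absolutely continuous edge spectrum of topological insulators with an odd time-reversal symmetry. \emph{Lett. Math. Phys.} 114:99, 2024. arXiv:2203.05474.

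\bibitem{BW} A.~Bols and A.~H. Werner. Absolutely continuous edge spectrum of Hall insulators on the lattice. \emph{Ann. Henri Poincar\'e} 23:549--554, 2022.

\bibitem{DSZ} A.~Drouot, J.~Shapiro and X.~Zhu. Absolutely continuous spectrum for truncated topological insulators. arXiv:2410.02157, 2024.

\bibitem{DDP} B.~R. Duschatko, P.~T. Dumitrescu and A.~C. Potter. Tracking the quantized information transfer at the edge of a chiral Floquet phase. \emph{Phys. Rev. B} 98:054309, 2018.

\bibitem{FPPV} L.~Fidkowski, H.~C. Po, A.~C. Potter and A.~Vishwanath. Interacting invariants for Floquet phases of fermions in two dimensions. \emph{Phys. Rev. B} 99:085115, 2019.

\bibitem{GNP} Z.~Gong, A.~Nahum and L.~Piroli. Coarse-grained entanglement and operator growth in anomalous dynamics. \emph{Phys. Rev. Lett.} 128:080602, 2022.

\bibitem{GPC} Z.~Gong, L.~Piroli and J.~I. Cirac. Topological lower bound on quantum chaos by entanglement growth. \emph{Phys. Rev. Lett.} 126:160601, 2021.

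\bibitem{GNVW} D.~Gross, V.~Nesme, H.~Vogts and R.~F. Werner. Index theory of one dimensional quantum walks and cellular automata. \emph{Commun. Math. Phys.} 310:419--454, 2012.

\bibitem{Gua} I.~Guarneri. On an estimate concerning quantum diffusion in the presence of a fractal spectrum. \emph{Europhys. Lett.} 21:729--733, 1993.

\bibitem{HR} F.~Harper and R.~Roy. Floquet topological order in interacting systems of bosons and fermions. \emph{Phys. Rev. Lett.} 118:115301, 2017.

\bibitem{JM} A.~Joye and M.~Merkli. Dynamical localization of quantum walks in random environments. \emph{J. Stat. Phys.} 140:1025--1053, 2010.

\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young. Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems. \emph{Contemp. Math.} 717:93--115, 2018.

\bibitem{NVH} A.~Nahum, S.~Vijay and J.~Haah. Operator spreading in random unitary circuits. \emph{Phys. Rev. X} 8:021014, 2018.

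\bibitem{OP} M.~Ohya and D.~Petz. \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem{PP} M.~Pimsner and S.~Popa. Entropy and index for subfactors. \emph{Ann. Sci. \'Ecole Norm. Sup.} 19:57--106, 1986.

\bibitem{PFMPV} H.~C. Po, L.~Fidkowski, T.~Morimoto, A.~C. Potter and A.~Vishwanath. Chiral Floquet phases of many-body localized bosons. \emph{Phys. Rev. X} 6:041070, 2016.

\bibitem{RWW} D.~Ranard, M.~Walter and F.~Witteveen. A converse to Lieb-Robinson bounds in one dimension using index theory. \emph{Ann. Henri Poincar\'e} 23:3905--3979, 2022.

\bibitem{RLBL} M.~S. Rudner, N.~H. Lindner, E.~Berg and M.~Levin. Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems. \emph{Phys. Rev. X} 3:031005, 2013.

\bibitem{Tou} D.~Touchette. Quantum information complexity. In \emph{Proc. 47th ACM Symposium on Theory of Computing}, pages 317--326, 2015.

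\bibitem{Voi} D.~Voiculescu. Dynamical approximation entropies and topological entropy in operator algebras. \emph{Commun. Math. Phys.} 170:249--281, 1995.

\bibitem{Win} A.~Winter. Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints. \emph{Commun. Math. Phys.} 347:291--313, 2016.

\end{thebibliography}

\end{document}
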